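# Limiting free energy and complex zeros of the Gross–Witten–Wadia partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $N\times N$ Toeplitz determinant with symbol $e^{t(z+z^{-1})}$ when $t$ is complex and proportional to $N$. For real $t$ its free energy is known to have a third order phase transition. We find the limiting free energy in the whole complex plane and prove the phase diagram predicted in the physics literature. The zeros fill one of the phases, where they form locally a lattice with an explicit density. For imaginary $t$ we obtain the return probability of a block of free fermions at all times of order $N$, and we prove that its phase transition is logarithmic rather than of third order. We also show that this transition persists on a finite ring.

## 1. Introduction

Let
$$
D_N(t):=\int_{U(N)}e^{t\operatorname{Tr}(U+U^{-1})}\,dU=\det\big[I_{j-k}(2t)\big]_{j,k=1}^N,\qquad Z_N(\tau):=D_N(N\tau/2),
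$$
where $dU$ is the Haar probability measure and $I_n$ is the modified Bessel function. This is the partition function of two-dimensional $U(N)$ lattice gauge theory. Also, $e^{-t^2}D_N(t)$ is the distribution function of the length of the longest increasing subsequence of a Poissonized random permutation [Ge]. For $\tau>0$, Gross and Witten [GW] and Wadia [Wa] found, and Johansson [Jo] proved, that
$$
\lim_{N\to\infty}\frac{\log Z_N(\tau)}{N^2}=\begin{cases}\tau^2/4,&\tau\le1,\\ \tau-\frac12\log\tau-\frac34,&\tau\ge1.\end{cases}\tag{1}
$$

For complex $\tau$ the integrand oscillates and $Z_N$ has zeros. These were studied by Kölbig and Rühl [KR] in 1982. Copetti, Grassi, Komargodski and Tizzano [CGKT] used the complex model to study the Hawking–Page transition, and examined the stability of the two formulas in (1) by means of instanton actions. Berenstein, Rodrigues and Rodriguez [BRR] gave a prediction for the complex phase diagram, and Holden [Ho] observed numerically that the zeros appear to fill a two-dimensional region. The analytic predictions assume that a complex saddle point governs the integral. As pointed out in [PST], this had not been proved. We determine here the asymptotics of $Z_N(\tau)$, and the distribution of its zeros, for all complex $\tau$.

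### 1.1. Free energy

Set $q_0=\sqrt{1-\tau^2}$ and $q_1=\sqrt{1-1/\tau}$, with nonnegative real parts, and
$$
\sigma_0(\tau):=2\operatorname{Re}q_0+\log\Big|\frac{1-q_0}{1+q_0}\Big|,\qquad 
\sigma_1(\tau):=2\operatorname{Re}(\tau q_1)+\log\Big|\frac{1-q_1}{1+q_1}\Big| .
$$
Define
$$
\Omega_0:=\{\sigma_0<0\}\cup\{0\},\qquad \Omega_+:=\{\sigma_1>0\},\qquad \Omega_-:=-\Omega_+,
$$
and let $\Omega_2$ be the complement of the union of their closures. The set $\Omega_0$ is an eye-shaped region with corners at $\pm1$. The sets $\Omega_\pm$ open out from these corners around the real axis, and $\Omega_2$ lies above and below; see Lemma 9.1.

For $\tau\ne0$ and $E\in\mathbb C$, let
$$
P(v)=P(v;\tau,E):=v^2+v(v-1)(\tau^2v-E).\tag{2}
$$
This cubic has simple roots unless $E\in\{0,(1-\tau)^2,(1+\tau)^2\}$. When the roots are simple we call $(\tau,E)$ *regular*. For a cycle $\gamma$ on the elliptic curve $p^2=P(v)$, set
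$$
S_\gamma:=\oint_\gamma\frac{p\,dv}{v(v-1)},\qquad \omega_\gamma:=\oint_\gamma\frac{dv}{p},\qquad \eta_\gamma:=\tau^2\oint_\gamma\frac{v\,dv}{p}.\tag{3}
$$
The only nonzero residues of the first differential are $\pm1$, at $v=1$. Hence $\operatorname{Re}S_\gamma$ depends only on the homology class of $\gamma$ in the compact curve. A regular pair satisfies the *Boutroux condition* if $\operatorname{Re}S_\gamma=0$ for every $\gamma$.

Let $\mathcal Z_N$ be the zero set of $Z_N$. Our first result is the following.

**Theorem 1.1.** *For each $\tau\in\Omega_2$ there is exactly one number $E(\tau)$ such that $(\tau,E(\tau))$ is regular and satisfies the Boutroux condition. Set $E(\tau)=0$ on $\overline{\Omega}_0$ and $E(\tau)=(1\mp\tau)^2$ on $\overline{\Omega}_\pm$. Then $E$ is continuous on $\mathbb C$, and*
$$
f(\tau):=\operatorname{Re}\int_0^\tau\frac{z^2-E(z)}{2z}\,dz
$$
*does not depend on the path. As $N\to\infty$, uniformly on compact subsets of $\mathbb C$,*
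$$
\frac{\log|Z_N(\tau)|}{N^2}=f(\tau)+\frac{\log\min\{1,\operatorname{dist}(\tau,\mathcal Z_N)\}}{N^2}+o(1).\tag{4}
$$

In particular $f=\operatorname{Re}\tau^2/4$ in $\Omega_0$ and $f=\operatorname{Re}\tau-\frac12\log|\tau|-\frac34$ in $\Omega_+$. Formula (4) is understood by continuity at the zeros. Note that it also holds across the phase boundaries and at the critical points $\pm1$.

### 1.2. Zeros

For $\tau\in\Omega_2$, let $\Lambda(\tau)$ be the lattice of periods $\omega_\gamma$ at $(\tau,E(\tau))$. We write $dA$ for area measure.

**Theorem 1.2.**

1. *The zeros of $Z_N$ are simple. A compact subset of $\Omega_0\cup\Omega_+\cup\Omega_-$ contains no zeros when $N$ is large.*
2. *If $\tau_N\to\tau\in\Omega_2$, then every subsequence has a further subsequence along which $\{\zeta: Z_N(\tau_Ne^{\zeta/2N})=0\}$ converges locally to a translate of $\Lambda(\tau)$.*
3. *The measures $N^{-2}\sum_{z\in\mathcal Z_N}\delta_z$ converge vaguely to $\rho\,dA$, where $\rho=0$ outside $\Omega_2$ and*
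$$
\rho(\tau)=\frac{2}{|\tau|^2}\bigg(\int_{\mathbb C}\frac{dA(v)}{|P(v;\tau,E(\tau))|}\bigg)^{-1},\qquad\tau\in\Omega_2 .
$$

The closest rigorous results that we know of concern polynomials orthogonal with respect to $e^{2tx}$ on $[-1,1]$. These polynomials and their recurrence coefficients were analyzed by Riemann–Hilbert methods in [De, CS] for imaginary $t$, and in [BCD] for complex $t$. The region $\Omega_0$ appears there, although the portrait in [BCD] has real rays in place of the open regions $\Omega_\pm$. We do not use these results. For rational solutions of Painlevé II, a pole density of the same kind as $\rho$ was obtained in [BM].

### 1.3. Return probability

Place free fermions on $N$ consecutive sites of $\mathbb Z$ or, equivalently, flip $N$ consecutive spins of the XX chain. The probability of finding the initial state at time $s$ is $R_N(s)=|D_N(is)|^2$. Krapivsky, Luck and Mallick [KLM] proposed a scaling law for $R_N$ in the variable $s/N$.

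Let $y_c=0.66274\ldots$ be the positive root of $\sigma_0(iy)=0$. For $y>y_c$, let $m(y)$ be the unique $m>0$ such that
$$
\mathrm{p.v.}\!\int_{v_1}^{v_2}\frac{\sqrt{P(v;iy,-m)}}{v(v-1)}\,dv=0,\tag{5}
$$
where $v_1<1<v_2$ are the nonzero roots of $P$. Set $m(y)=0$ for $y\le y_c$, and
$$
g(y):=\frac{y^2}{4}-\int_0^y\frac{m(u)}{2u}\,du .
$$

**Theorem 1.3.** *As $N\to\infty$ through even integers, $N^{-2}\log R_N(Ny/2)\to-2g(y)$, locally uniformly in $y\ge0$. As $y\downarrow y_c$,*
$$
g(y)=\frac{y^2}{4}-\frac{1+y_c^2}{y_c^2}\,\frac{(y-y_c)^2}{|\log(y-y_c)|}\,(1+o(1)).\tag{6}
$$

For odd $N$ the same limit holds with the correction term of (4). The critical time was found by Pérez-García, Santilli and Tierz [PST], who described the transition as third order. By (6), $g$ has no finite third derivative from the right at $y_c$. The logarithmic nature of the singularity was recently found in the physics literature by Bezzaz et al. [BGKLMP]. Here we derive it from the convergence statement of Theorem 1.1.

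### 1.4. Toeplitz determinant with a discrete symbol

For $L>N$ and $\kappa=\pm1$, set
$$
D_{N,L}(t):=\det\Big[\frac1L\sum_{z^L=\kappa}z^{k-j}e^{t(z+z^{-1})}\Big]_{j,k=1}^N .
$$
For $\kappa=(-1)^{N-1}$, the quantity $|D_{N,L}(is)|^2$ is the return probability of the block in an XX ring of $L$ sites.

**Theorem 1.4.** *For each $\ell>2$ there are $\delta,c>0$ such that*
$$
D_{N,L}(iNy/2)=D_N(iNy/2)\big(1+O(e^{-cN})\big)
$$
*as $N\to\infty$ through even integers, uniformly for $L\ge\ell N$ and $0\le y\le y_c+\delta$.*

Hence the ring has the same singularity (6). Complementary minors of a unitary matrix have equal moduli, so $|D_{N,L}(is)|=|D_{L-N,L}(is)|$. Therefore, if $L/N\to\ell\in(1,2)$ and $L-N$ is even, the first transition occurs at the earlier time $s=y_c(L-N)/2$. This differs from the prediction in [PST] that the transition is unchanged for $\ell>1.2$. We do not treat $\ell=2$, or later times on the ring.

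### 1.5. Differential identities

Let $\pi_n(z;t)$ be the monic orthogonal polynomials for the weight $e^{t(z+z^{-1})}$ on the unit circle, and set
$$
x_n(t):=\pi_n(0;t)=(-1)^n\frac{\det[I_{j-k+1}(2t)]_{j,k=1}^n}{D_n(t)} .
$$
These extend to meromorphic functions of $t$. We use $\lambda=\log\tau^2$ as a local coordinate and denote $d/d\lambda$ by a dot. Set
$$
E_N:=\tau^2-\frac{2\tau}{N^2}\frac{Z_N'(\tau)}{Z_N(\tau)},\qquad v_N:=x_N(N\tau/2)^2,\qquad p_N:=\frac{\dot v_N}{N}.\tag{7}
$$

**Proposition 1.1.** *We have*
$$
\dot E_N=\tau^2v_N,\qquad p_N^2=P(v_N;\tau,E_N),\qquad \dot p_N=\tfrac N2P_v(v_N;\tau,E_N).\tag{8}
$$
*The zeros of $Z_N$ are simple. They are exactly the poles of $v_N$, and these poles are double.*

System (8) is the known Painlevé III equation for $D_N$ [TW, FW]. It shows that $v_N$ varies on the scale $1/N$ while $E_N$ varies slowly. Averaging over the fast motion in the complex plane goes back to Boutroux and to Joshi and Kruskal [JK], and we combine it with the rescaling method of Steinmetz [St].

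Two further points make this approach global. First, a modification of $E_N$ satisfies a Lipschitz bound that is uniform in $N$ and holds through the poles. It resembles the auxiliary functions used in proofs of the Painlevé property [GLS]. Second, positivity on the real axis selects the correct solution of the averaged equations. No equilibrium measure or steepest descent contour is needed.

### 1.6. Organization of paper

Proposition 1.1 is proved in Section 2. In Section 3 we obtain the uniform bound and the averaged equations. The limit of $E_N$ is identified in Sections 4 and 5. Theorems 1.1 and 1.2 are proved in Section 6, Theorem 1.3 in Section 7, and Theorem 1.4 in Section 8. Section 9 contains three lemmas on the regions and on the curve $p^2=P(v)$, which are independent of the other sections.

## 2. Proof of Proposition 1.1

Write $x=x_N$ and $x_\pm=x_{N\pm1}$, and let a prime denote $d/dt$. We use the identities
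$$
x'=(1-x^2)(x_+-x_-),\qquad(\log D_N)''=2(1-x^2)(1-x_+x_-),\tag{9}
$$
$$
t(1-x^2)(x_++x_-)=-Nx,\qquad(\log D_N)''+t^{-1}(\log D_N)'=4(1-x^2).\tag{10}
$$
For (9) see Baik and Jenkins [BJ, Section 3]. The identities (10) are the discrete Painlevé II equation [PS] and the Toda equation [FW]. All four extend to complex $t$ by analytic continuation.

We drop the subscript $N$ from $E$, $v$ and $p$. Since $t\,d/dt=2\,d/d\lambda$ and $4t^2=N^2\tau^2$, the Toda equation is $\dot E=\tau^2v$. Eliminating $(\log D_N)''$ between (9) and (10) gives
$$
E=\tau^2v-\tau^2(1-v)x_+x_- .
$$
The first identities in (9) and (10), together with $4x_+x_-=(x_++x_-)^2-(x_+-x_-)^2$, give
$$
\tau^2(1-v)^2x_+x_-=v-p^2/v .
$$
These two equations imply $p^2=P$. Now differentiate this relation. Since $\partial_\lambda P+\tau^2v\,\partial_EP=0$ and $p\not\equiv0$, we obtain the last equation of (8).

Suppose that $Z_N$ has a zero of order $n$ at $\lambda_0$. Then
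$$
E\sim-\frac{4n}{N^2(\lambda-\lambda_0)},\qquad \tau^2v\sim\frac{4n}{N^2(\lambda-\lambda_0)^2}.\tag{11}
$$
The leading terms of $p^2=P$ give $n^2=n^3$, so $n=1$. Since $v=\dot E/\tau^2$ and $Z_N(0)=1$, there are no other poles. ∎

## 3. A uniform bound and the averaged equations

In this section the constants are uniform in $N$ and in $\tau$ in a compact subset of $\mathbb C\setminus\{0\}$. Define
$$
W_N:=E_N-\frac2N\,\frac{p_N\overline{v_N}}{1+|v_N|^2}.
$$
By (11) the singular parts of the two terms cancel, so $W_N$ is continuous on $\mathbb C\setminus\{0\}$.

**Lemma 3.1.** *The functions $W_N$ are uniformly bounded and uniformly Lipschitz on compact subsets of $\mathbb C\setminus\{0\}$. Moreover,*
$$
|E_N-W_N|\le CN^{-1}(1+|v_N|)^{1/2},\qquad|p_N|\le C(1+|v_N|)^{3/2}.\tag{12}
$$

*Proof.* Write $P=\tau^2v^3+\alpha v^2+Ev$, where $\alpha=1-\tau^2-E$, and set $\theta=|v|^2/(1+|v|^2)$. By (8), away from the poles,
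$$
\frac{\partial W_N}{\partial\lambda}=\tau^2v(1-\theta)(1-2\theta)-2\alpha\theta(1-\theta)+\frac{E\theta}{v}(2\theta-1),\qquad
\frac{\partial W_N}{\partial\bar\lambda}=-\frac{2|P|}{(1+|v|^2)^2}.
$$
Both are bounded by $C(1+|E|)/(1+|v|)$. Next, $|P|\le C(1+|v|)^2(1+|v|+|E|)$, and hence
$$
|E-W_N|\le CN^{-1}(1+|v|+|E|)^{1/2}.\tag{13}
$$
It follows that $|E|\le2|W_N|+C(1+|v|)^{1/2}$. Therefore
$$
|\nabla W_N|\le C(1+|W_N|).
$$
For $\tau>0$ we have $0\le v_N<1$ and $|Z_N'/Z_N|\le N^2$, so $W_N(1)$ is bounded. Grönwall's inequality gives the first assertion. Then $|E|\le C(1+|v|)^{1/2}$, and (12) follows from (13) and the bound on $P$. ∎

By the Arzelà–Ascoli theorem, every subsequence of $W_N$ has a locally uniformly convergent subsequence. Until the end of Section 5 we work along such a subsequence and denote its limit by $W$. The symmetries of $Z_N$ give $W(-\tau)=W(\tau)$ and $W(\bar\tau)=\overline{W(\tau)}$.

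**Lemma 3.2.** *Let $\tau_N\to\tau_0\neq0$ and $V_N(\zeta):=v_N(\tau_Ne^{\zeta/2N})$. A subsequence of $V_N$ converges, locally uniformly in the spherical metric, to a meromorphic function $V$ satisfying*
$$
(V')^2=P(V),\qquad V''=\tfrac12P_v(V),\qquad\text{where }P=P(\cdot\,;\tau_0,W(\tau_0)).\tag{14}
$$

*Proof.* We have $V_N'=p_N$, so the spherical derivative of $V_N$ is bounded by (12). Marty's criterion gives a convergent subsequence.

Suppose that the limit is identically $\infty$. Then $Y=1/V_N$ tends to zero locally uniformly, and so does $Y''$. But (8) gives $Y''=\tau^2/2+\alpha Y+\frac32E_NY^2$, and $E_NY\to0$ by (12). This contradicts $\tau_0\ne0$.

Thus $V$ is meromorphic. Away from its poles, $E_N\to W(\tau_0)$ by (12), and (14) follows from (8). ∎

We call $V$ a *local limit* at $\tau_N$. A solution of (14) is either a constant equal to a multiple root of $P$, or
$$
V=\tau_0^{-2}\big(4\wp(\zeta-\zeta_0)-\alpha/3\big)\tag{15}
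$$
with a possibly degenerate Weierstrass function $\wp$. If $(\tau_0,W(\tau_0))$ is regular, then $V$ is elliptic and its poles form a translate of the lattice of periods $\omega_\gamma$. If $P$ has a double root and a simple root, a nonconstant $V$ has period $\omega_\gamma$, where $\gamma$ is a small circle around the double root.

**Corollary 3.1.** *On a compact subset of $\mathbb C\setminus\{0\}$, distinct zeros of $Z_N$ are at distance at least $c/N$. For each $\varepsilon>0$, the functions $v_N$ are uniformly bounded on the part of this set where $\operatorname{dist}(\tau,\mathcal Z_N)\ge\varepsilon/N$.*

*Proof.* If the first statement failed, Hurwitz's theorem would give a local limit with a pole of order at least four. This is excluded by (15). If the second failed, some local limit would have a pole at $0$ which is not a limit of poles of $V_N$, contrary to Hurwitz's theorem. ∎

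Let $G$ be the open set of $\tau\ne0$ for which $(\tau,W(\tau))$ is regular. On $G$ we evaluate the integrals (3) at $(\tau,W(\tau))$, continuing the cycles locally. Differentiation under the integral sign gives
$$
\partial_\lambda S_\gamma=\tfrac12\eta_\gamma,\qquad\partial_ES_\gamma=-\tfrac12\omega_\gamma.\tag{16}
$$

**Lemma 3.3.** *On $G$, the function $W$ is $C^1$, and its real differential in the variable $\lambda$ satisfies $dW(\omega_\gamma)=\eta_\gamma$ for every $\gamma$. Each $\operatorname{Re}S_\gamma$ is locally constant on $G$.*

*Proof.* Let $\lambda_N\to\lambda_0$, with $\tau_0\in G$, and pass to a local limit $V$. It has period $\omega=\omega_\gamma(\lambda_0)$. Let $\zeta$ be a point which is not a pole of $V$, and integrate the first equation of (8) from $\zeta$ to $\zeta+\omega$ along a path avoiding the poles. We find that
$$
N\Big[E_N\Big(\lambda_N+\frac{\zeta+\omega}N\Big)-E_N\Big(\lambda_N+\frac\zeta N\Big)\Big]\to\tau_0^2\int_\zeta^{\zeta+\omega}V=\eta_\gamma(\lambda_0).
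$$
In the same variable, $N(W_N-E_N)$ tends to the periodic function $-2V'\overline V/(1+|V|^2)$. Hence we may replace $E_N$ by $W_N$. By the Lipschitz bound we may then let $\zeta\to0$. Since the sequence $\lambda_N$ was arbitrary,
$$
N\big[W_N(\lambda+\omega_\gamma(\lambda)/N)-W_N(\lambda)\big]\to\eta_\gamma(\lambda)
$$
locally uniformly on $G$.

Fix $\lambda_0$ and a basis $\gamma_1,\gamma_2$ of cycles. Replacing $\omega_\gamma(\lambda)$ by $\omega_\gamma(\lambda_0)$ changes the left side by at most $C|\omega_\gamma(\lambda)-\omega_\gamma(\lambda_0)|$. We sum the increments along two consecutive segments and let $N\to\infty$. For real $h_1,h_2\to0$, this gives
$$
W(\lambda_0+h_1\omega_{\gamma_1}+h_2\omega_{\gamma_2})=W(\lambda_0)+h_1\eta_{\gamma_1}+h_2\eta_{\gamma_2}+o(|h_1|+|h_2|).
$$
The two periods are independent over $\mathbb R$, and all the coefficients are continuous in $\lambda_0$. This proves the first statement.

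By (16), the derivative of $S_\gamma(\tau,W(\tau))$ in the direction $\omega_{\gamma'}$ equals $\frac12(\eta_\gamma\omega_{\gamma'}-\eta_{\gamma'}\omega_\gamma)$. By (15) and Legendre's relation, this number belongs to $4\pi i\mathbb Z$. Its real part is zero, which proves the second statement. ∎

## 4. The zero-free regimes

We begin with $\Omega_0$, where the result follows from two known facts. The Borodin–Okounkov formula [BO] states that
$$
D_N(t)=e^{t^2}\det(1-H^2),\qquad H=\big[J_{N+i+j+1}(2t)\big]_{i,j\ge0},\tag{17}
$$
where $J_n$ is the Bessel function. Kapteyn's inequality [Wt, §8.7] states that $|J_n(n\tau)|\le e^{n\sigma_0(\tau)/2}$.

**Lemma 4.1.** *We have $Z_N(\tau)e^{-N^2\tau^2/4}\to1$ uniformly on compact subsets of $\Omega_0$. In particular, $W=0$ in $\Omega_0\setminus\{0\}$.*

*Proof.* By Lemma 9.1, $\sigma_0$ increases along rays. Hence $|J_n(N\tau)|\le e^{n\sigma_0(\tau)/2}$ for all $n>N$, and the Hilbert–Schmidt norm of $H$ tends to zero. Cauchy's estimates then show that $E_N$, $v_N$ and $p_N$ tend to zero. ∎

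We next consider the real axis.

**Lemma 4.2.** *If $\tau_N$ is real and $\tau_N\to\tau_0>1$, then every local limit at $\tau_N$ is constant. Moreover, $W(\tau)=(1-\tau)^2$ for $\tau>1$.*

*Proof.* For $t>0$ we have $0<(-1)^Nx_N<1$. The upper bound holds for any positive weight. The lower bound holds because $e^{-2Nt}\det[I_{j-k+1}(2t)]$ is a transition probability of nonintersecting continuous-time random walks [KM]. Thus a local limit $V$ takes values in $[0,1]$ on the real line.

Suppose that $V$ is not constant. The cubic $P$ is real, with positive leading coefficient. A bounded nonconstant real solution of (14) moves between the two smallest roots $e_1<e_2$ of $P$, and it attains the simple root $e_1$. Since $e_1\ge0$ and $P(0)=0$, we have $e_1=0$. Hence $V$ has a real zero of order exactly two.

Near this zero, a subsequence of the rescaled functions $(-1)^Nx_N$ converges to a holomorphic square root of $V$. This square root is nonnegative on the real line and has a simple real zero, which is impossible.

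Therefore $V$ is a multiple root of $P$ lying in $[0,1]$. The multiple root is $0$ when $W=0$, and is $1\mp1/\tau_0$ when $W=(1\mp\tau_0)^2$. It follows that $W(\tau_0)\in\{0,(1-\tau_0)^2\}$. By continuity, the same alternative holds on all of $(1,\infty)$. Finally, $Z_N'/Z_N\le N^2$ gives $W(\tau)\ge\tau^2-2\tau$, which is positive for $\tau>2$. ∎

We now carry this information into $\Omega_+$ along the level curves of $\sigma_1$.

**Lemma 4.3.** *We have $W(\tau)=(1-\tau)^2$ in $\Omega_+$. A compact subset of $\Omega_+$ contains no zeros of $Z_N$ when $N$ is large.*

*Proof.* Fix $\tau_0\in\Omega_+$. By Lemma 9.1, there is a compact arc $\Gamma\subset\Omega_+$ of a level curve of $\sigma_1$ which contains $\tau_0$ and crosses $(1,\infty)$ transversally.

On the complex curve $\mathcal C=\{E=(1-\tau)^2\}$ we have $P=\tau^2v(v-q_1^2)^2$. Let $\gamma$ be a small circle around $q_1^2$. The integrals (3) are holomorphic functions of $(\lambda,E)$ in a neighborhood $\mathcal U$ of the part of $\mathcal C$ over $\Gamma$. On $\mathcal C$,
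$$
S_\gamma=0,\qquad\omega_\gamma=\frac{2\pi i}{\tau q_1}.
$$
By (16), after shrinking $\mathcal U$, the function $S_\gamma$ vanishes only on $\mathcal C$, and all points of $\mathcal U\setminus\mathcal C$ are regular.

Consider the real-time flow of the vector field $\Xi=(\omega_\gamma,\eta_\gamma)$ on $\mathcal U$. By (16) it preserves $S_\gamma$. Since $2\partial\sigma_1/\partial\lambda=\tau q_1$, its orbits in $\mathcal C$ project to level curves of $\sigma_1$. The graph of $W$ in $\mathcal U\setminus\mathcal C$ is relatively closed, and by Lemma 3.3 it is a $C^1$ surface tangent to $\Xi$. Hence this graph is invariant under the flow.

Suppose that $W(\tau_0)=(1-\tau_0)^2$ and that $\tau_0$ is a limit of points $\tau^{(n)}\in G$. The orbits through $(\tau^{(n)},W(\tau^{(n)}))$ converge to the orbit over $\Gamma$, so their projections cross $(1,\infty)$ for large $n$. By invariance, these projections lie in $G$. This contradicts Lemma 4.2.

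Therefore $W\in\{0,(1\pm\tau)^2\}$ near $\tau_0$, and by continuity $W=(1-\tau)^2$ near $\tau_0$. The subset of $\Omega_+$ on which $W=(1-\tau)^2$ is thus open and closed. It contains $(1,\infty)$, so it is all of $\Omega_+$.

Suppose now that, along a subsequence, zeros of $Z_N$ converge to $\tau_0$. Any local limit at zeros lying near $\Gamma$ has a pole at $0$, and hence has poles at $\pm\omega_\gamma$. By Hurwitz's theorem and compactness, each zero $\lambda$ near $\Gamma$ is accompanied by zeros at
$$
\lambda\pm\frac{\omega_\gamma(\lambda)+o(1)}{N},
$$
with a uniform $o(1)$. Iterating this statement produces an Euler polygon for the vector field $\omega_\gamma$ whose vertices are zeros. These polygons converge to $\Gamma$. Hence there are zeros within $O(1/N)$ of real points that converge to a point of $(1,\infty)$. A local limit at these real points has a pole, contrary to Lemma 4.2. ∎

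The corresponding statements for $\Omega_-$ follow by symmetry.

## 5. The elliptic regime

**Lemma 5.1.** *For every $\tau\in\Omega_2$, the pair $(\tau,W(\tau))$ is regular and satisfies the Boutroux condition.*

*Proof.* By symmetry it suffices to consider the upper component $\Omega_2^+$ of $\Omega_2$. Let $\mathcal B$ be the set of its points at which the assertion holds. It is open by Lemma 3.3, and relatively closed by Lemma 9.2. It remains to show that it is not empty.

Choose a path in $\Omega_2^+$ joining a nonreal point of $\partial\Omega_0$ to a nonreal point of $\partial\Omega_+$. On this path, the set where $W=0$ and the set where $W\in\{(1\pm\tau)^2\}$ are closed and disjoint. Both are nonempty by Section 4. Hence there is an open subarc, contained in $G$, with one endpoint in each set.

Label the roots of $P$ continuously along this subarc as $0,v_1,v_2$. At the first endpoint one of the nonzero roots, say $v_1$, meets $0$. At the second endpoint $v_1$ meets $v_2$. Let $\gamma$ and $\gamma'$ be the cycles which encircle the colliding pairs near the respective endpoints, continued along the subarc.

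At each endpoint, the integrand of the corresponding $S$ becomes holomorphic inside the encircling contour. Thus $S_\gamma\to0$ at the first endpoint and $S_{\gamma'}\to0$ at the second. By Lemma 3.3,
$$
\operatorname{Re}S_\gamma=\operatorname{Re}S_{\gamma'}=0
$$
on the whole subarc.

The two cycles are lifts of arcs joining $\{0,v_1\}$ and $\{v_1,v_2\}$. Their intersection number is odd, so they span the real homology. Hence the subarc lies in $\mathcal B$. ∎

## 6. Proof of Theorems 1.1 and 1.2

Lemma 5.1 gives the existence of $E(\tau)$ in $\Omega_2$, and Lemma 9.3 gives its uniqueness. Together with Section 4, this shows that every subsequential limit $W$ equals $E$. Hence $E$ is continuous, and the full sequence $W_N$ converges to $E$.

Fix a large disc in the $\tau$-plane. By Corollary 3.1 and Lemma 4.1, we can choose $\varepsilon>0$ so that the zeros in it are at mutual distances greater than $4\varepsilon/N$. Remove the discs of radius $\varepsilon/N$ centered at the zeros. On the remaining set, (7), (12) and Corollary 3.1 show that
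$$
\frac1{N^2}\frac{Z_N'(\tau)}{Z_N(\tau)}\to\frac{\tau^2-E(\tau)}{2\tau}\tag{18}
$$
uniformly. Near $\tau=0$ this follows from Lemma 4.1.

Take a segment whose endpoints lie in the remaining set, and replace each of its chords in a removed disc by a boundary arc. There are $O(N)$ such replacements, each of length $O(1/N)$. Since the right side of (18) is continuous, they change its integral by $o(1)$ in total.

Integrating (18) from $0$, we obtain $N^{-2}\log|Z_N|=f+o(1)$ outside the removed discs, with $f$ defined by integration along rays. The same argument for an arbitrary segment shows that the integral defining $f$ is independent of the path. In the disc centered at a zero $z$, the function $N^{-2}\log|Z_N(\tau)/(\tau-z)|$ is harmonic, and its boundary values are $f(z)+o(1)$. This proves (4) and Theorem 1.1.

Part 1 of Theorem 1.2 is contained in Proposition 1.1 and Lemmas 4.1 and 4.3. Part 2 follows from Lemma 3.2, (15) and Hurwitz's theorem.

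For part 3, note that the area of a fundamental cell of $\Lambda(\tau)$ is
$$
|\Lambda(\tau)|=2\int_{\mathbb C}|P(v)|^{-1}\,dA(v).
$$
Fix a compact subset of $\Omega_2$ and a large number $M$. By part 2 and compactness, for large $N$, each square of side $M/N$ in the $\lambda$-plane that meets this set contains $M^2/|\Lambda(\tau)|+O(M)$ zeros. Here $\tau$ is any point of the square. We sum over the squares, let $N\to\infty$, and then let $M\to\infty$. Since $|d\lambda/d\tau|^2=4/|\tau|^2$, the limiting density in $\Omega_2$ is $4/(|\tau|^2|\Lambda(\tau)|)=\rho(\tau)$.

The other regions carry no mass by part 1. The phase boundaries carry none because they have zero area and the zeros are $c/N$-separated. ∎

## 7. Proof of Theorem 1.3

**Lemma 7.1.** *For even $N$, the zeros of $Z_N$ in a fixed compact set are at distance at least $c/N$ from the imaginary axis.*

*Proof.* Decompose $\mathbb C^N$ into vectors that are even and odd under reversal of the coordinates. Using $I_n(-2t)=(-1)^nI_n(2t)$, we find that
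$$
D_N(t)=Q(t)Q(-t),\qquad Q(t):=\det\big[I_{j-k}(2t)+I_{j+k-1}(2t)\big]_{j,k=1}^{N/2}.
$$
For imaginary $t$ the two factors are complex conjugates. A zero on the imaginary axis would therefore be multiple, contrary to Proposition 1.1. The zeros are symmetric about this axis and $c/N$-separated, and the lemma follows. ∎

By (4) and Lemma 7.1, $N^{-2}\log R_N(Ny/2)\to2f(iy)$ locally uniformly. The symmetries of $W$ show that $E(iy)$ is real, and
$$
\frac{d}{dy}f(iy)=-\frac y2-\frac{E(iy)}{2y}.
$$
It remains to identify $E(iy)$ for $y>y_c$.

For real $E$, the quadratic $P(v;iy,E)/v$ has negative leading coefficient and equals $1$ at $v=1$. Hence it has real roots $v_1<1<v_2$. Set $e=\max\{0,v_1\}$ and
$$
\Phi(y,E):=\mathrm{p.v.}\!\int_e^{v_2}\frac{\sqrt P\,dv}{v(v-1)}.
$$
This is the real part of an integral between two roots of $P$, so the Boutroux condition gives $\Phi(y,E(iy))=0$. The function $\Phi$ is continuous. By the computation in Lemma 9.2 and by differentiation,
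$$
\Phi(y,0)=-\sigma_0(iy),\qquad\partial_E\Phi=-\frac12\int_e^{v_2}\frac{dv}{\sqrt P}<0\quad(E\neq0).
$$
Since $\sigma_0(iy)>0$ for $y>y_c$, the unique root $E(iy)$ is negative. Thus $E(iy)=-m(y)$ with $m$ as in (5), and $f(iy)=-g(y)$.

Now let $y\downarrow y_c$, so that $m\to0$. For $E=-m$ we have
$$
P=y^2v(v-v_1)(v_2-v),\qquad v_1\sim\frac m{1+y^2},\qquad y^2v_2=1+y^2+O(m).
$$
Hence
$$
\int_{v_1}^{v_2}\frac{dv}{\sqrt P}=\frac{|\log m|}{\sqrt{1+y^2}}+O(1).
$$
Integrating $\partial_E\Phi$ from $0$ to $-m$, we obtain
$$
\frac{m(|\log m|+O(1))}{2\sqrt{1+y^2}}=\sigma_0(iy)\sim\frac{2\sqrt{1+y_c^2}}{y_c}\,(y-y_c).
$$
Therefore
$$
m(y)\sim\frac{4(1+y_c^2)}{y_c}\,\frac{y-y_c}{|\log(y-y_c)|}.
$$
Inserting this into the definition of $g$ gives (6). ∎

## 8. Proof of Theorem 1.4

We write the discrete symbol as the continuous symbol plus a contour integral, as in Baik and Liu [BL]. We then estimate the orthogonal polynomials by means of their evolution in $t$.

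Let $\pi_n^*(z)=z^n\pi_n(1/z)$, $h=D_{N+1}/D_N$, $x=x_N$ and $x_+=x_{N+1}$. It is shown in [BJ, Section 3] that
$$
\pi_N'=(1-x^2)(x_+\pi_{N-1}^*-\pi_{N-1}),\qquad h'=-2xx_+h .
$$
Set $a(z)=e^{tz}\pi_N^*(z)$ and $b(z)=e^{tz}\pi_N(z)$. By the Szegő recurrence, the first equation becomes
$$
a'=-xx_+a+(x_++zx)b,\qquad b'=(x_++x/z)a+(z-1/z-xx_+)b,\tag{19}
$$
with $a=1$ and $b=z^N$ at $t=0$.

Set
$$
r:=\frac{y_c}{1+\sqrt{1+y_c^2}},\qquad\mu:=r+\frac1r .
$$
The equation $\sigma_0(iy_c)=0$ says that $re^{\mu y_c/2}=1$. Fix $0<\delta<1/10$ and let $s_*=N(y_c-\delta)/2$, so that $r^Ne^{\mu s_*}=e^{-\mu\delta N/2}$. The constants $C$ below do not depend on $\delta$, provided that $N$ is large.

*Step 1: before the transition.* The generating function of $J_n$ gives $|J_n(2t)|\le r^ne^{\mu|t|}$. By (17), for $n\in\{N,N+1\}$ and $|t|\le s_*+3$,
$$
\log(e^{-t^2}D_n)=O(r^{2N}e^{2\mu|t|}).
$$
The left side is even in $t$. Hence the Toda equation in (10) and Cauchy's estimates give
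$$
|x|+|x_+|\le Cr^Ne^{\mu|t|},\qquad h=1+o(1),\qquad\text{for }|t|\le s_* .
$$
For $t=is$ with $0\le s\le s_*$, and $|z|=r$, set $u(s)=|a|+e^{\mu(s_*-s)}|b|$. By (19),
$$
\frac{du}{ds}\le C(|x|+|x_+|)e^{\mu(s_*-s)}u\le Ce^{-\mu\delta N/2}u .
$$
Since $u(0)\le2$, we obtain $|a|,|b|\le3$ on $|z|=r$ for large $N$.

*Step 2: through the transition.* Consider the segment $\{is:0\le s\le N(y_c+\delta)/2\}$. By Corollary 3.1, the zeros of $D_{N+1}$ near it are separated by a fixed positive distance. By Lemma 7.1, the zeros of $D_N$ stay a fixed distance away from it.

Draw discs of a small fixed radius around the zeros of $D_{N+1}$. The discs that meet the segment are disjoint and stay away from the zeros of $D_N$. Let $\Sigma$ consist of their boundary circles together with the part of the segment outside them. By Corollary 3.1, $x$ and $x_+$ are bounded on $\Sigma$.

Each point of $\Sigma$ not covered by Step 1 is joined to $is_*$ by a path in $\Sigma$ of length at most $C(\delta N+1)$. Therefore (19), the equation for $h$ and the maximum principle in $z$ give
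$$
|a(z)|+|b(z)|+|h|^{-1}\le Ce^{C\delta N},\qquad t\in\Sigma,\quad|z|\le r.\tag{20}
$$

*Step 3: comparison of the determinants.* Let $T=[I_{j-k}(2t)]$. The matrix defining $D_{N,L}$ has entries $\sum_{n\in\mathbb Z}\kappa^nI_{j-k+nL}(2t)$. For any $0<r'<r$, it equals $T+B$, where
$$
B_{jk}=\oint_{|z|=r'}(z^{j-k}+z^{k-j})\,d\nu(z),\qquad d\nu(z)=\frac{\kappa z^L}{1-\kappa z^L}\,e^{t(z+z^{-1})}\frac{dz}{2\pi iz}.
$$
Let $\mathbf e(z)=(1,z,\dots,z^{N-1})^{\mathsf T}$, and let $\Pi$ be the matrix that reverses the coordinates. Then $\Pi$ commutes with $T$, and
$$
B=\oint(\mathbf e\mathbf e^{\mathsf T}\Pi+\Pi\,\mathbf e\mathbf e^{\mathsf T})\,z^{1-N}\,d\nu(z).
$$
Hence $\operatorname{Tr}(T^{-1}B)^n$ is a sum of $2^n$ cyclic integrals, with respect to $z^{1-N}d\nu$, of products of the kernels
$$
K_j(z,w)=\mathbf e(z)^{\mathsf T}\Pi^jT^{-1}\mathbf e(w),\qquad j=0,1.
$$
The Christoffel–Darboux formula gives
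$$
e^{t(z+w)}K_0=\frac{a(z)a(w)-b(z)b(w)}{h(1-zw)},\qquad e^{t(z+w)}K_1=\frac{b(z)a(w)-a(z)b(w)}{h(z-w)}.
$$
By (20) and Cauchy's estimates, both expressions are $O(e^{C\delta N})$ for $|z|=|w|=r'$. Consequently $|\operatorname{Tr}(T^{-1}B)^n|\le\vartheta^n$ for all $n\ge1$, where
$$
\vartheta=O\Big(\exp N\Big[C\delta+(\ell-1)\log r'+\tfrac12(y_c+\delta)(r'+1/r')\Big]\Big).
$$
At $r'=r$ and $\delta=0$, the bracket equals $(\ell-2)\log r<0$. We choose $r'<r$ close to $r$ and $\delta$ small, so that it remains negative. Then, on $\Sigma$,
$$
\frac{D_{N,L}}{D_N}=\det(1+T^{-1}B)=1+O(e^{-cN}).
$$
The ratio is holomorphic in the discs of Step 2, so the maximum principle extends the estimate to the whole segment. ∎

## 9. The regions and the elliptic curve

**Lemma 9.1.** *There is a continuous even function $\xi$ on $\mathbb R$, vanishing at $\pm1$ and positive elsewhere, such that*
$$
\Omega_2=\{|\operatorname{Im}\tau|>\xi(\operatorname{Re}\tau)\}.
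$$
*The sets $\Omega_0$ and $\Omega_\pm$ are the parts of $\{|\operatorname{Im}\tau|<\xi(\operatorname{Re}\tau)\}$ where $|\operatorname{Re}\tau|<1$ and $\pm\operatorname{Re}\tau>1$, respectively. None of $\sigma_0(\tau)$, $\sigma_1(\tau)$, $\sigma_1(-\tau)$ vanishes in $\Omega_2$. The function $\sigma_0$ is nondecreasing along rays from the origin. Each level curve of $\sigma_1$ in $\Omega_+$ is a smooth graph over the imaginary axis.*

*Proof.* Away from the branch cuts,
$$
2\frac{\partial\sigma_0}{\partial\tau}=\frac{2q_0}\tau,\qquad2\frac{\partial\sigma_1}{\partial\tau}=2q_1 .
$$
Since $\operatorname{Re}q_0,\operatorname{Re}q_1>0$ there, $\sigma_0$ increases along rays and $\sigma_1$ increases along horizontal lines. On the real axis, $\sigma_0<0$ in $(-1,1)$ and $\sigma_0=0$ elsewhere. Also $\sigma_1>0$ in $(1,\infty)$ and $\sigma_1\le0$ elsewhere on the real axis.

In the upper half-plane neither $q_0/\tau$ nor $q_1$ takes real values. Evaluation on the imaginary axis shows that $\operatorname{Im}(q_0/\tau)<0<\operatorname{Im}q_1$ there. Hence, on each upward vertical half-line, $\sigma_0$ increases strictly to $+\infty$ and $\sigma_1$ decreases strictly to $-\infty$.

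Define $\xi(x)$ by $\sigma_0(x+i\xi)=0$ for $|x|<1$, and by $\sigma_1(|x|+i\xi)=0$ for $|x|>1$. Then $\xi(x)\to0$ as $x\to\pm1$, because $\sigma_0(1+iy)>0>\sigma_1(1+iy)$ for $y>0$. The remaining assertions follow from these monotonicity properties and from the fact that $\sigma_1\to+\infty$ as $\operatorname{Re}\tau\to+\infty$ on each horizontal line. ∎

**Lemma 9.2.** *Suppose that $(\tau_n,E_n)$ are regular, satisfy the Boutroux condition, and converge to $(\tau,E)$ with $\tau\in\Omega_2$. Then $(\tau,E)$ is regular and satisfies the Boutroux condition.*

*Proof.* If the limit is regular, the condition passes to the limit. Otherwise, since $\tau\ne\pm1$, the limiting cubic has a simple root and a double root, and neither equals $1$.

The Boutroux condition implies that the integral of $\Theta=p\,dv/(v(v-1))$ between any two roots has zero real part. This also passes to the limit, because near the colliding roots the integrand is bounded by $C|v|^{-1/2}$. We now evaluate the integral from the simple root to the double root, up to sign.

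If $E=0$, set $q^2=\tau^2v+1-\tau^2$. Then $\Theta=2q^2\,dq/(q^2-1)$ and $q$ runs from $0$ to $q_0$. The real part of the integral is $\sigma_0(\tau)$.

If $E=(1-\tau)^2$, set $q^2=v$. Then $\Theta=2\big(\tau+(q^2-1)^{-1}\big)dq$ and $q$ runs from $0$ to $q_1$. The real part is $\sigma_1(\tau)$. In the same way, for $E=(1+\tau)^2$ it is $\sigma_1(-\tau)$.

By Lemma 9.1, none of these numbers is zero. This is a contradiction. ∎

The last lemma uses a monotonicity argument that is familiar from extremal problems for quadratic differentials. See [Be] for a general study of Boutroux curves.

**Lemma 9.3.** *For each $\tau\ne0$ there is at most one $E$ such that $(\tau,E)$ is regular and satisfies the Boutroux condition.*

*Proof.* Write $\Theta^2=Q_E(v)\,dv^2$, where
$$
Q_E=\frac1{(v-1)^2}+\frac{\tau^2v-E}{v(v-1)}.
$$
Under the Boutroux condition, $\psi=\operatorname{Re}\int\Theta$ is single-valued on the curve with the poles of $\Theta$ removed. We have
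$$
2\,d\Big(\psi\,\frac{dv}p\Big)=\overline\Theta\wedge\frac{dv}p=\frac{\overline{Q_E}}{|Q_E|}\,\frac{d\bar v\wedge dv}{v(v-1)}.
$$
Apply Stokes' theorem over $\{|v|<R\}$. The logarithmic singularities of $\psi$ over $v=1$ contribute nothing. In the coordinate $v=u^{-2}$ at infinity,
$$
\psi=\operatorname{Re}(2\tau/u)+\text{const}+O(|u|),\qquad \frac{dv}p=-\frac2\tau\big(1+O(u^2)\big)\,du .
$$
Hence the boundary integral has a limit as $R\to\infty$ which does not depend on $E$.

Let $E_1$ and $E_2$ both satisfy the condition, and write $Q_j=Q_{E_j}$. Since $Q_1-Q_2=(E_2-E_1)/(v(v-1))$, subtracting the two identities gives
$$
\lim_{R\to\infty}\int_{|v|<R}\Big(\frac{\overline{Q_1}}{|Q_1|}-\frac{\overline{Q_2}}{|Q_2|}\Big)(Q_1-Q_2)\,dA=0 .
$$
The real part of the integrand is $(|Q_1|+|Q_2|)\big(1-\cos\arg(Q_1/Q_2)\big)\ge0$. Hence the rational function $Q_1/Q_2$ is positive almost everywhere, and is therefore constant. It tends to $1$ at infinity, so $E_1=E_2$. ∎
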